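# Gorenstein and Cohen–Macaulay toric face rings without normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichim and Römer characterized the Gorenstein property of the toric face ring of a fan whose monoids consist of all lattice points of their cones. We characterize it for arbitrary affine monoids, on cone complexes that need not be fans. We then determine exactly which complexes support a Gorenstein toric face ring, and which degrees of the canonical generator occur. We also give a Hochster-type formula with no hypothesis on the monoids, and replace the shellability theorem of Ichim and Römer by necessary and sufficient conditions.

## 1. Introduction

### Setting

Fix a field $K$, and write CM for Cohen–Macaulay.

A *cone complex* $\Sigma$ is a finite family of pointed polyhedral cones, glued linearly along faces. Every face of a member is a member, and any two members meet in a common face. Each $C\in\Sigma$ is rational for a given lattice $L_C$ in its span $\langle C\rangle$, and $L_E=L_C\cap\langle E\rangle$ for faces $E\le C$. A rational fan in $\mathbb R^n$, with $L_C=\mathbb Z^n\cap\langle C\rangle$, is an example.

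Let $d=\dim\Sigma\ge1$. A *ridge* is a cone of dimension $d-1$. A *facet* of a cone is a face of codimension one. The *carrier* $\operatorname{car}(x)$ of a point $x\in|\Sigma|$ is the least cone containing it.

A *monoidal complex* $\mathcal M$ on $\Sigma$ consists of finitely generated monoids $M_C\subseteq L_C$ with $\mathbb R_{\ge0}M_C=C$ and $M_E=M_C\cap E$ for $E\le C$ (see [IR, BKR, Y]). Put $G_C=\mathbb ZM_C$ and $|\mathcal M|=\bigcup M_C$.

The *toric face ring* $R=K[\mathcal M]$ has basis $x^a$, $a\in|\mathcal M|$. The product $x^ax^b$ is $x^{a+b}$ if $a,b$ lie in a common cone, and $0$ otherwise. Let $\mathfrak m=(x^a:a\ne0)$. Depth and the CM, sequentially CM and Gorenstein properties refer to localizations at $\mathfrak m$. For fans, $R$ is $\mathbb Z^n$-graded and these properties agree with the global ones [GW].

### Previous results

Ichim and Römer [IR] proved the following for fans.

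1. If $\Sigma$ is shellable (respectively, non-pure shellable) and all $K[M_C]$ are CM, then $R$ is CM (respectively, sequentially CM).
2. If $M_C=C\cap\mathbb Z^n$ for all $C$, a Hochster formula computes $H^i_{\mathfrak m}(R)$ (see also [BBR]).
3. For these same monoids, $R$ is Gorenstein if and only if it is CM and an Euler characteristic condition holds for some lattice point $\sigma$ in all maximal cones. The case $\sigma=0$ corresponds to CM Euler fans.

For normal monoids on cone complexes, Okazaki and Yanagawa [OY] extended (2) and showed that the CM and Gorenstein\* properties are topological. Nguyen [N] and Yanagawa [Y] treated local cohomology for seminormal monoids. For arbitrary monoids, Yanagawa showed that $\Sigma$ is CM whenever $R$ is [Y], and described a dualizing complex [Y2]. A Hochster-type decomposition for CM monoids follows from [ABZ]. Ambro [A] studied log pluricanonical sheaves of weakly normal toric face rings of fans.

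For a single cone, there are the CM criterion of Trung and Hoa [TH], its extension to monomial quotients [MY], and Gorenstein criteria in [K, St, BLR]. To my knowledge, no Gorenstein criterion was known for general monoidal complexes, and the fans supporting a Gorenstein one had not been determined.

### Topological terminology

Orient the cones, and let $\varepsilon$ be the resulting incidence function. Call $P\subseteq\Sigma$ *convex* if it contains every cone lying between two of its members. For such $P$, let $\mathcal C(P)$ be the cochain complex over $K$ with basis $P$, graded by dimension, and differential $C\mapsto\sum_{D\in P}\varepsilon(D,C)D$. Write $H^i(P)$ for its cohomology.

For any $C\in\Sigma$, put $P_{\ge C}=\{D\in P:D\ge C\}$. Thus $H^i(\Sigma_{\ge C})$ is the reduced cohomology of the link of $C$ in degree $i-\dim C-1$. Let $\Sigma^k$ be the convex set of cones $C$ for which the largest dimension of a cone containing $C$ is $k$.

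- $C$ is *essential* if $H^*(\Sigma_{\ge C})\neq0$.
- $\Sigma$ is *CM* if $H^i(\Sigma_{\ge C})=0$ for all $C$ and all $i\ne d$. It is then pure.
- $\Sigma$ is *sequentially CM* if $H^i(\Sigma^k_{\ge C})=0$ for all $C$, all $k$ and all $i\ne k$.
- $\Sigma$ is a *sphere* if it is CM and all $H^d(\Sigma_{\ge C})$ are one-dimensional. We then put $\partial\Sigma=\emptyset$.
- $\Sigma$ is a *ball* if it is CM, all $H^d(\Sigma_{\ge C})$ have dimension at most one, and the cones where this group vanishes form a subcomplex $\partial\Sigma$ that is a sphere of dimension $d-1$.

The last two conditions say that the cross-section of $\Sigma$ is a $K$-homology sphere or ball. In both cases a ridge lies in one maximal cone (a *boundary* ridge) or in two (an *interior* ridge).

A *parallel vector* on a sphere or ball is a family $\sigma=(\sigma_C)$, with $\sigma_C\in L_C$ for each maximal cone $C$, such that $\sigma_C=\sigma_{C'}\in L_F$ for every interior ridge $F=C\cap C'$. For a fan, Lemma 4.1(a) identifies parallel vectors with the lattice points of
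$$V(\Sigma)=\bigcap\{\langle E\rangle: E\text{ a maximal cone or an interior ridge}\}.$$

### New results

The main results are Theorems A and B.

**Theorem A.** *Let $\mathcal M$ be any monoidal complex. Then $R$ is Gorenstein if and only if $R$ is CM, $\Sigma$ is a sphere or a ball, and there is a parallel vector $\sigma$, with $\sigma_C\in G_C$, satisfying the following for every maximal cone $C$ and every facet $F$ of $C$.*

- **(N)** *If $F$ is interior, then $M_C-M_F$ is normal and $\sigma_C\in G_F$.*
- **(S)** *If $F$ is a boundary ridge, then for each $a\in G_C$ exactly one of $a$ and $-\sigma_C-a$ lies in $M_C-M_F$.*

*In this case $\sigma$ is unique, and $|\mathcal M|$ equals the set*
$$Z=\{a\in|\Sigma| : a\in G_C\text{ and }a\in M_C-M_F\text{ for all maximal }C\ni a\text{ and all boundary facets }F\text{ of }C\}.$$
*For a fan, $\omega_R\cong R(-\sigma)$.*

In the definition of $Z$, the condition $a\in G_C$ is imposed even if $C$ has no boundary facet. We call $\sigma$ the *Gorenstein vector* of $R$.

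**Theorem B.**

1. *If $\Sigma$ is a sphere, then $R$ is Gorenstein if and only if every $M_C$ is normal. The Gorenstein vector is then $0$.*
2. *If $\Sigma$ is a ball, the Gorenstein vectors of the Gorenstein toric face rings on $\Sigma$ are exactly the nonzero parallel vectors.*

*In particular, a fan supports a Gorenstein toric face ring if and only if it is a sphere, or a ball with $V(\Sigma)\ne0$.*

Section 7 gives a fan that supports a Gorenstein ring but no seminormal Gorenstein ring. It also gives a Gorenstein toric face ring none of whose components is CM, and extends the Euler characteristic criterion (3) to arbitrary monoids.

The next two theorems make the CM condition in Theorem A combinatorial. For $D\in\Sigma$, give $G_D$ the discrete topology and put
$$U_D=\{(x,a)\in D\times G_D: a\in M_D-M_{\operatorname{car}(x)}\}.$$
Glue these spaces along the inclusions $U_D\subseteq U_{D'}$, for $D\le D'$, to obtain a space $U$. It is a union of open cells $(C,a)=\operatorname{relint}C\times\{a\}$, where $a$ runs over the set
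$$\mathcal M_{(C)}=\varinjlim_{D\ge C}(M_D-M_C).$$
Each cell lies in a least $U_D$ (see Section 2), and we call this $D$ its *target*. Let $U(P)$ be the union of the cells with target in $P$.

**Theorem C.** *For every monoidal complex, $H^i_{\mathfrak m}(R)\cong H^i_c(U;K)$. For a fan, $H^i_{\mathfrak m}(R)_a\cong H^i_c(U_a;K)$, where $U_a$ is the finite union of the cells with second coordinate $a\in\mathbb Z^n$.*

**Theorem D.** *Let $\mathcal M$ be any monoidal complex.*

1. *$R$ is CM if and only if $H^i_c(U;K)=0$ for $i<d$. It is sequentially CM if and only if $H^i_c(U(\Sigma^k);K)=0$ whenever $i<k$.*
2. *If $R$ is (sequentially) CM, then so is $\Sigma$.*
3. *The converse of (2) holds if $K[M_C]$ is CM for every essential cone $C$.*

Compared with the shellability theorem of [IR], parts (2) and (3) use the exact topological condition and impose nothing on cones with acyclic link. The non-sequential case of (2) is due to Yanagawa [Y]. Theorem C is a geometric reading of the Čech complex of [IR, OY].

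## 2. Local cohomology

For each cone fix $c_C\in M_C\cap\operatorname{relint}C$. Every element of $M_C$ is a summand of a multiple of $c_C$. Hence $M_D-M_C=M_D-\mathbb Nc_C$ for $D\ge C$.

Let $\mathfrak p_C$ be the kernel of the restriction $R\to K[M_C]$, $r\mapsto r|_C$. The ring $R$ is reduced, and its minimal primes are the $\mathfrak p_C$ with $C$ maximal. Every minimal prime of a monomial ideal is some $\mathfrak p_C$ [OY, §2].

Let $P$ be convex, with upward closure $P^+$. The monomials with carrier in $P^+$ span an ideal, as do those with carrier in $P^+\setminus P$. Denote the quotient of these ideals by $R[P]$. Its basis consists of the monomials with carrier in $P$.

**Proposition 2.1.** $H^i_{\mathfrak m}(R[P])\cong H^i_c(U(P);K)$.

*Proof.* Put $R_C=R[x^{-c_C}]$. Let $\check C$ be the complex with terms $\check C^i=\bigoplus_{\dim C=i}R_C$, whose differential consists of the localization maps multiplied by $\varepsilon$. By [IR, Theorem 4.2] and [OY, Proposition 3.2], $H^i_{\mathfrak m}(Q)\cong H^i(\check C\otimes Q)$ for every $R$-module $Q$.

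Write $c=c_C$. A monomial $x^b$ vanishes in $R_C$ unless $b$ and $c$ lie in a common cone. On the remaining monomials, multiplication by $x^c$ is injective. So the distinct nonzero fractions $x^b/x^{Nc}$ form a basis of $R_C$. The maps
$$x^b/x^{Nc}\mapsto b-Nc,\qquad a\mapsto x^{a+Nc}/x^{Nc}\quad(N\gg0)$$
are inverse bijections between this basis and $\mathcal M_{(C)}$.

For $N\gg0$, the carrier of $a+Nc$ is the least $D\ge C$ such that $a$ is represented in $M_D-M_C$. Thus targets exist, and $R[P]\otimes R_C$ has as basis the cells $(C,a)$ with target in $P$.

Let $C\le C'$. The basis element $a$ has nonzero image in $R_{C'}$ exactly when it is represented in $M_D-M_C$ for some $D\ge C'$. Its image is then represented by the same element of $G_D$. This is precisely the face relation between cells of $U$. In particular, $U$ is locally finite. Targets increase along the face relation, so $U(P)$ is locally closed.

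Hence $\check C\otimes R[P]$ is the complex of finitely supported cellular cochains of $U(P)$, which computes $H_c^*(U(P);K)$. ∎

Theorem C is the case $P=\Sigma$. For a fan, the identification preserves degrees and $\dim_K(R_C)_a\le1$. So $U_a$ has exactly one cell over each cone $C$ such that $a\in M_D-M_C$ for some $D\ge C$, and no other cells.

## 3. Depth and the proof of Theorem D

**Proposition 3.1.** *For nonempty convex $P$,*
$$\min\,(j+\operatorname{depth}K[M_C]-\dim C)\ \le\ \operatorname{depth}R[P]\ \le\ \min j,$$
*where both minima run over the pairs $(C,j)$ with $C\in\Sigma$ and $H^j(P_{\ge C})\ne0$.*

*Proof. Upper bound.* Fix $E\in\Sigma$ and put $c=c_E$. The cells $(C,-c)$ with $C\ge E$ have target $C$, and they form an upward closed family.

The family is also closed under taking faces. Suppose $(C_0,a)$ is a face of one of its cells. Then $a$ is represented by $-c\in M_D-M_{C_0}$ for some $D\ge E,C_0$. Thus $c+m\in C_0$ for some $m\in M_D$. Since $C_0$ is a face of $D$, this forces $c\in C_0$, so $E\le C_0$.

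Therefore $\mathcal C(P_{\ge E})$ is a direct summand of the cellular complex of $U(P)$. Proposition 2.1 gives the upper bound.

*Lower bound.* Define a complex of $R$-modules
$$T=\bigoplus_{D\in P,\ C\le D}K[M_C]\,e_{C,D},$$
with $e_{C,D}$ in degree $p=\dim D-\dim C$ and differential
$$f e_{C,D}\mapsto\sum_{D'\in P}\varepsilon(D',D)\,f e_{C,D'}-(-1)^p\sum_{C'}\varepsilon(C,C')\,f|_{C'}\,e_{C',D}.$$

As a complex of vector spaces, $T$ splits according to the monomials $x^b$. If $E=\operatorname{car}(b)$, the summand for $b$ has basis $x^be_{C,D}$ with $E\le C\le D\in P$. Filter it by $\dim D$. The piece belonging to $D$ is the chain complex of the face lattice $[E,D]$, which is exact unless $D=E$.

So this summand is exact if $E\notin P$. If $E\in P$, its cohomology is spanned by the degree-zero cocycle $\sum_{D\in P_{\ge E}}x^be_{D,D}$. These cocycles define an $R$-linear quasi-isomorphism $R[P]\to T$.

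Now filter $T$ by $\dim C$. The successive quotients are direct sums of shifts of the complexes $K[M_C]\otimes_K\mathcal C(P_{\ge C})$. They are quasi-isomorphic to sums of the modules $K[M_C]\otimes_KH^j(P_{\ge C})$, placed in degree $j-\dim C$. The long exact sequences of local cohomology give the lower bound. ∎

*Proof of Theorem D.* The largest submodule of $R$ of dimension at most $k$ is
$$I_k=\bigcap_{C\text{ maximal},\ \dim C>k}\mathfrak p_C,$$
and $I_k/I_{k-1}=R[\Sigma^k]$. By [Sch], $R$ is sequentially CM if and only if each nonzero $I_k/I_{k-1}$ has depth $k$. Part (1) now follows from Proposition 2.1, and part (2) from the upper bound in Proposition 3.1.

For (3), let $\Sigma$ be sequentially CM. Filter $\mathcal C(\Sigma_{\ge C})$ by the subcomplexes spanned by the cones in $\Sigma^0\cup\dots\cup\Sigma^k$. The $k$-th quotient has cohomology only in degree $k$, and the preceding subcomplex lives in degrees below $k$. So all connecting maps vanish, and
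$$H^k(\Sigma^k_{\ge C})\cong H^k(\Sigma_{\ge C}).$$
Thus the only pairs occurring in Proposition 3.1 for $P=\Sigma^k$ have $j=k$ and $C$ essential. Each nonzero $R[\Sigma^k]$ therefore has depth $k$. The CM statement is the pure case. ∎

## 4. The canonical module as a module of series

In this section $\Sigma$ is pure. For a facet $F$ of a maximal cone $C$, put $S_{C,F}=M_C-M_F$. Let $h=h_{C,F}$ be the primitive form on $L_C$ that vanishes on $F$ and is nonnegative on $C$. We use three facts.

- We have $h\ge0$ on $S_{C,F}$, and $S_{C,F}\cap\ker h=G_F$.
- $S_{C,F}$ is normal if and only if it equals $\{a\in G_C:h(a)\ge0\}$. In that case $G_C\cap\langle F\rangle=G_F$.
- $S_{C,F}$ contains every $a\in G_C$ with $h(a)\gg0$. Indeed, choose $g$ in the conductor, so that $g+(G_C\cap C)\subseteq M_C$. If $h(a)\ge h(g)$, then $a-g+Nc_F\in C$ for $N\gg0$.

The completion $\widehat R$ consists of all formal series supported on $|\mathcal M|$. The Matlis dual of $H^d_{\mathfrak m}(R)$ is
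$$\Omega=\operatorname{Hom}_K(H^d_{\mathfrak m}(R),K).$$
If $R$ is CM, then $\Omega$ is the canonical module of $\widehat R$. It is then maximal CM, and $R$ is Gorenstein if and only if $\Omega$ is cyclic [BH, §§3.3, 3.5].

We dualize the last map of $\check C$, as in [IR, Y2]. We have $\check C^d=\bigoplus_CK[G_C]$. The basis of $R_F$ is indexed by $G_F$ together with the disjoint sets $S_{C,F}\setminus G_F$ for $C>F$.

Record a functional on $\check C^d$ by its values $\lambda_C(b)$ on $x^{-b}\in K[G_C]$. Then $\Omega$ is the set of families of formal series $\lambda_C=\sum_{b\in G_C}\lambda_C(b)x^b$ such that, for every ridge $F$,
$$\sum_{C>F}\varepsilon(C,F)\lambda_C(b)=0\quad\text{for }b\in G_F,\tag{1}$$
$$\lambda_C(b)=0\quad\text{if }C>F\text{ and }-b\in S_{C,F}\setminus G_F.\tag{2}$$

By (2) and the third fact, $\lambda_C$ is supported in a translate of $C$. Series with such supports form a domain. The module structure is $(r\lambda)_C=r|_C\,\lambda_C$.

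Suppose each ridge lies in at most two maximal cones. An *orientation* is then a family of scalars $o_C\in K^\times$, indexed by the maximal cones, such that $\varepsilon(C,F)o_C+\varepsilon(C',F)o_{C'}=0$ for every ridge $F=C\cap C'$. The next lemma is essentially known for Stanley's rings of fans; compare [IR2] and [BH, §5.7].

**Lemma 4.1.** *Let $\Sigma$ be CM.*

*(a) The maximal cones containing a given cone $E$ are connected through ridges containing $E$.*

*(b) $\Sigma$ is a sphere or a ball if and only if each ridge lies in at most two maximal cones and $\Sigma$ has an orientation.*

*(c) In that case $\partial\Sigma$ is generated by the boundary ridges. If $A$ is a toric face ring on $\Sigma$ with normal monoids, then the ideal $A[\Sigma\setminus\partial\Sigma]$ is maximal CM.*

*Proof.* Let $A$ be a toric face ring on $\Sigma$ with normal monoids, for instance $L_C\cap C$. Normal affine monoid rings are CM by Hochster's theorem, so $A$ is CM by Theorem D.

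(a) The CM local ring $A_{\mathfrak p_E}$ is connected in codimension one [H]. Its minimal primes come from the maximal cones containing $E$, and $\mathfrak p_C+\mathfrak p_{C'}=\mathfrak p_{C\cap C'}$. This gives (a).

(b), (c) If a ridge $F$ lies in $\nu$ maximal cones, then $\dim H^d(\Sigma_{\ge F})=\nu-1$. So for a sphere or ball we have $\nu\le2$, and $F\in\partial\Sigma$ exactly when $\nu=1$.

Moreover $H^d(\Sigma\setminus\partial\Sigma)\ne0$. For a sphere this holds by definition. For a ball, $\mathcal C(\Sigma)$ is exact, so the group is isomorphic to $H^{d-1}(\partial\Sigma)$. A nonzero functional on it gives scalars $o_C$ satisfying the orientation equations. By (a), all of them are nonzero.

Conversely, suppose that ridges lie in at most two maximal cones and that $o$ is an orientation. Let $B$ be the subcomplex generated by the ridges lying in just one. The dual of $H^d(\Sigma_{\ge E})$ consists of the families $(w_C)_{C\ge E}$ with $\sum_{C>F}\varepsilon(C,F)w_C=0$ for all ridges $F\ge E$. By (a), this space is spanned by $o$ if $E\notin B$, and is zero if $E\in B$. If $B$ is empty, we are done.

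Otherwise put $I=A[\Sigma\setminus B]$. For the ring $A$, condition (2) says that $\lambda_C$ is supported in $C$. Condition (1) says that the series $\lambda_C/o_C$ agree on shared ridges and vanish on the other ridges. By (a), the map $r\mapsto(o_Cr|_C)_C$ is an isomorphism from $\widehat I$ onto $\Omega$. So $I$ is maximal CM.

It follows that $A/I=A[B]$ has depth at least $d-1$. By Proposition 3.1, $B$ is CM. For $E\in B$, the complex $\mathcal C(\Sigma_{\ge E})$ is exact, so
$$H^{d-1}(B_{\ge E})\cong H^d((\Sigma\setminus B)_{\ge E}).$$
By (a), the dual of the right side is spanned by $o$. Hence $B$ is a sphere, and $\Sigma$ is a ball with $\partial\Sigma=B$. ∎

## 5. Proof of Theorem A

In both directions $R$ is CM, so $\Sigma$ is CM by Theorem D. For a set $X$ of exponents, $K[[X]]$ denotes the space of formal series supported on $X$.

### Necessity

Suppose $\Omega=\widehat R\lambda$.

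**Step 1: leading exponents.** Fix a maximal cone $C$, and put
$$W_C=\{b\in G_C:-b\notin S_{C,F}\text{ for every facet }F\text{ of }C\},$$
$$J_C=\{a\in M_C:a\text{ lies in no other maximal cone}\}.$$
Both sets contain $c_C$. By (1) and (2), the elements of $\Omega$ whose components other than $C$ vanish form the space $K[[W_C]]$. In particular, every component of $\lambda$ is nonzero.

Consequently, the components of $r\lambda$ other than $C$ vanish if and only if $r\in K[[J_C]]$. Thus
$$K[[W_C]]=K[[J_C]]\,\lambda_C.$$

Choose a real linear form $u$ that is positive on $C\setminus\{0\}$ and injective on $G_C$. Each nonzero series supported in a translate of $C$ has a $u$-least exponent, and these exponents add under multiplication. Let $\sigma_C$ be the $u$-least exponent of $\lambda_C$. Taking least exponents on both sides gives
$$W_C=\sigma_C+J_C.\tag{3}$$

No nonzero translation preserves a nonempty subset of a pointed cone. So (3) determines $\sigma_C$, independently of $u$. The admissible forms $u$ are dense in the dual cone, hence $\lambda_C$ is supported in $\sigma_C+C$. Put $o_C=\lambda_C(\sigma_C)\ne0$.

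**Step 2: localizing (3).** Let $F$ be a facet of $C$, and write $S=S_{C,F}$ and $c=c_F$. Fix $a\in G_C$ and take $N\gg0$.

The element $c$ is a unit of $S$ and has positive height over every other facet. Therefore $\sigma_C+a+Nc\in W_C$ if and only if $-\sigma_C-a\notin S$.

Also, $a+Nc\in M_C$ if and only if $a\in S$. In that case the carrier of $a+Nc$ is $F$ if $a\in G_F$, and $C$ otherwise.

If $F$ lies in no other maximal cone, (3) now gives $-\sigma_C-a\notin S\iff a\in S$. This is (S).

If $F$ lies in another maximal cone, (3) gives
$$-\sigma_C-a\notin S\iff a\in S\setminus G_F.$$
Taking $a=0$ shows that $-\sigma_C\in S$. Taking $a=-\sigma_C$ then shows that $\sigma_C\in G_F$. The equivalence becomes
$$-a\notin S\iff a\in S\setminus G_F.$$
If $h(a)>0$, the left side holds, so $a\in S$. If $h(a)=0$, the right side fails, so $-a\in S\cap\ker h=G_F$. Hence $S=\{a\in G_C:h(a)\ge0\}$. This is (N).

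**Step 3: gluing.** Let $C_1,\dots,C_\nu$, with $\nu\ge2$, be the maximal cones containing a ridge $F$. Put $\varepsilon_i=\varepsilon(C_i,F)$. By Steps 1 and 2, $\lambda_{C_i}$ is supported in heights $\ge0$ over $F$. Its height-zero part $\bar\lambda_i$ is a series on $G_F$, supported in $\sigma_{C_i}+F$, with nonzero coefficient at $\sigma_{C_i}$.

Consider the family with components $\varepsilon_1x^{c_F}$ at $C_1$, $-\varepsilon_2x^{c_F}$ at $C_2$, and $0$ elsewhere. It satisfies (1) and (2), so it equals $r\lambda$ for some $r$. Its height-zero part at $C_i$ is $r|_F\,\bar\lambda_i$. This is nonzero for $i=1$, hence for every $i$. Therefore $\nu=2$.

Now (1) gives $\varepsilon_1\bar\lambda_1+\varepsilon_2\bar\lambda_2=0$. Since $F$ is pointed, it follows that $\sigma_{C_1}=\sigma_{C_2}$ and $\varepsilon_1o_{C_1}+\varepsilon_2o_{C_2}=0$. So $\sigma$ is parallel and $o$ is an orientation. By Lemma 4.1, $\Sigma$ is a sphere or a ball.

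### Sufficiency

Choose an orientation $o$ and put $\lambda_C=o_Cx^{\sigma_C}$. Write an arbitrary family of series as $(r_C\lambda_C)_C$. Conditions (1) and (2) translate as follows.

- At a boundary ridge $F<C$, they say that $r_C$ is supported on $\{a:-\sigma_C-a\notin S_{C,F}\}$. By (S), this set is $S_{C,F}$.
- At an interior ridge $F=C\cap C'$, by (N), they say that $r_C$ and $r_{C'}$ are supported in heights $\ge0$ and have equal height-zero parts.

So for a family in $\Omega$, each $r_C$ is supported in $C$. Regard $r_C$ as a function on $C$ that vanishes off $G_C$. By Lemma 4.1(a), these functions glue to one function on $|\Sigma|$, which is supported on $Z$. Conversely, every function on $Z$ gives a family in $\Omega$. Since $|\mathcal M|\subseteq Z$, we obtain
$$\Omega=K[[Z]]\,\lambda\ \supseteq\ \widehat R\lambda\cong\widehat R.$$

It remains to show that $Z=|\mathcal M|$. The quotient $Q=\Omega/\widehat R\lambda$ is zero or has depth at least $d-1$. By [BH, Proposition 1.2.13], every nonzero submodule of $Q$ has dimension at least $d-1$.

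Let $a\in Z$, and let $F$ be a ridge. If no cone contains both $a$ and $F$, then $x^{c_F}\cdot x^a\lambda=0$. If a maximal cone $C$ contains both, then $a\in S_{C,F}$, by (N) or by the definition of $Z$. So $a+Nc_F\in M_C$ for $N\gg0$.

Thus the class of $x^a\lambda$ in $Q$ is killed by the ideal $(x^{Nc_F}:F\text{ a ridge})$ for large $N$. Any minimal prime of this ideal is some $\mathfrak p_E$ with $E$ containing no ridge, so $\dim E\le d-2$. The class must therefore be zero, and $a\in|\mathcal M|$.

Hence $Z=|\mathcal M|$ and $\Omega=\widehat R\lambda$, so $R$ is Gorenstein. Equation (3), applied to this generator, shows that $\sigma$ is unique. For a fan, $\lambda$ is homogeneous of degree $\sigma$ and generates the graded dual $\omega_R$ of $H^d_{\mathfrak m}(R)$. ∎

## 6. Proof of Theorem B

### Spheres

If all $M_C$ are normal, then $R$ is CM by Theorem D. Condition (N) holds with $\sigma=0$, so $R$ is Gorenstein.

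Conversely, let $R$ be Gorenstein. There are no boundary ridges, so the zero vector also satisfies Theorem A. By uniqueness, $\sigma=0$.

Let $C$ be maximal and $a\in G_C\cap C$. By (N), $G_{C'}\cap\langle F\rangle=G_F$ for every facet $F$ of every maximal cone $C'$. Lemma 4.1(a) then gives $a\in G_{C'}$ for all maximal $C'\ni a$. Thus $a\in Z=|\mathcal M|$. So $M_C=G_C\cap C$ is normal, and so are its faces.

### Balls

A ball has a boundary ridge, and (S) with $a=0$ shows that a Gorenstein vector is nonzero.

Conversely, let $\sigma$ be a nonzero parallel vector. By Lemma 4.1(a), every $\sigma_C$ is nonzero. We construct a Gorenstein ring by adjoining a translated canonical ideal to a ring with normal monoids. The idea is modelled on extensions by canonical modules [F] and numerical duplication [DS].

**Step 1: lattices.** Write $\sigma_C$ as $k_C$ times a primitive vector of $L_C$. Choose a positive integer $q$ divisible by every $2k_C$ and by every nonzero $2h_{C,F}(\sigma_C)$. Put
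$$\Lambda_C=2\mathbb Z\sigma_C+qL_C.$$
These lattices have three properties.

(i) We have $\sigma_C\notin\Lambda_C$. Otherwise $q$ would divide an odd multiple of $k_C$.

(ii) If $b\in\Lambda_C$ and $h_{C,F}(b)>0$, then $h_{C,F}(b-\sigma_C)>0$. Indeed, either $h_{C,F}(\sigma_C)=0$, or $h_{C,F}(b)$ is a multiple of $2|h_{C,F}(\sigma_C)|$.

(iii) For an interior ridge $F$, the lattice $\Lambda_C\cap\langle F\rangle=2\mathbb Z\sigma_C+qL_F$ is the same for both maximal cones $C>F$.

By (iii) and Lemma 4.1(a), the monoids $\Lambda_C\cap C$ agree on common faces. They define a monoidal complex with normal monoids. Let $A$ be its ring and $X$ the union of its monoids, and put $X^\circ=X\setminus|\partial\Sigma|$.

**Step 2: monoids.** Let $b\in X^\circ\cap C$ with $C$ maximal. Subtracting $\sigma_C$ does not change heights over interior facets. By (ii), heights over boundary facets remain positive. Hence $b-\sigma_C$ lies in $C$ and *has the same carrier as $b$*.

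By Lemma 4.1(a), this point does not depend on the choice of $C\ni b$. Denote it by $b-\sigma$, and define
$$|\mathcal M|=X\sqcup(X^\circ-\sigma),\qquad M_E=|\mathcal M|\cap E.$$
The union is disjoint by (i).

For maximal $C$, the set $X^\circ\cap C$ is an ideal of $X\cap C$. The sum of two points of $(X^\circ-\sigma)\cap C$ lies in $\Lambda_C\cap C$, because $2\sigma_C\in\Lambda_C$. So $M_C$ is a monoid. It is a finitely generated module over $X\cap C$, hence a finitely generated monoid. Thus $\mathcal M$ is a monoidal complex on $\Sigma$.

**Step 3: verification.** Subtracting $\sigma$ preserves carriers, so as $A$-modules
$$R=K[\mathcal M]\cong A\oplus A[\Sigma\setminus\partial\Sigma].$$
By Lemma 4.1(c), $R$ is CM.

We have $G_C=\Lambda_C\sqcup(\Lambda_C-\sigma_C)$. To compute $S_{C,F}$, add large multiples of a point of $\Lambda_C\cap\operatorname{relint}F$.

If $F$ is interior, this gives $S_{C,F}=\{a\in G_C:h(a)\ge0\}$. Since $h(\sigma_C)=0$, condition (N) holds.

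If $F$ is a boundary ridge, it gives
$$S_{C,F}=\{a\in\Lambda_C:h(a)\ge0\}\sqcup\{b-\sigma_C:b\in\Lambda_C,\ h(b)>0\}.$$
The involution $a\mapsto-\sigma_C-a$ exchanges the two cosets. For $a\in\Lambda_C$, exactly one of $h(a)\ge0$ and $h(-a)>0$ holds. This is (S).

By Theorem A, $R$ is Gorenstein with Gorenstein vector $\sigma$. The last assertion of Theorem B follows from (1), (2) and Theorem A. ∎

## 7. A numerical criterion and two examples

Let $\Sigma$ be a fan. For $a\in\mathbb Z^n$, put $\chi(a)=\sum(-1)^{\dim C}$, summed over the cones $C$ such that $a\in M_D-M_C$ for some $D\ge C$. The following extends [IR, Theorem 6.1] to arbitrary monoids.

**Corollary 7.1.** *$R$ is Gorenstein if and only if it is CM and there is $\sigma\in\mathbb Z^n$, lying in the span of every ridge contained in more than one maximal cone, such that for all $b\in\mathbb Z^n$,*
$$\chi(-b)=\begin{cases}(-1)^d&\text{if }b-\sigma\in|\mathcal M|,\\0&\text{otherwise.}\end{cases}$$

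*Proof.* Let $R$ be CM. Then $\Omega=\prod_b\Omega_b$, and Theorem C gives $\dim\Omega_b=(-1)^d\chi(-b)$. So the displayed condition says that $\dim\Omega_b=\dim R_{b-\sigma}$ for all $b$. Necessity now follows from Theorem A.

For sufficiency, let $F$ be a ridge lying in $\nu\ge2$ maximal cones. By (1) and (2), $\dim\Omega_{Nc_F}\ge\nu-1$ for $N\ge1$. Hence $\nu=2$ and $Nc_F-\sigma\in|\mathcal M|$. For large $N$ this point lies in $F$, so $\sigma\in G_F$.

Take $0\ne\lambda\in\Omega_\sigma$. By (1) and Lemma 4.1(a), every component of $\lambda$ is nonzero. Thus $x^a\lambda\neq0$ for all $a\in|\mathcal M|$. Comparing dimensions in each degree gives $\Omega=\widehat R\lambda$. ∎

**Example 7.2: a fan that requires non-seminormal monoids.** Let $\Sigma$ have the maximal cones
$$C_i=\{(x,y,z):(i-1)z\le x\le iz,\ 0\le y\le z\},\qquad i=1,2,3.$$
Its cross-section is a row of three squares, so $\Sigma$ is a ball. The only point common to all maximal cones is $0$, but $V(\Sigma)=\mathbb R(0,1,0)$.

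Apply the construction of Section 6 with $\sigma=(0,1,0)$ and $q=2$. It gives a Gorenstein ring with
$$|\mathcal M|=(2\mathbb Z^3\cap|\Sigma|)\ \cup\ \{(x,y,z):x,z\text{ even},\ y\text{ odd},\ 0<x<3z,\ 1\le y\le z-3\}.$$

No seminormal toric face ring on $\Sigma$ is Gorenstein. For seminormal rings, $H^d_{\mathfrak m}(R)_{-\sigma}\ne0$ forces $\sigma\in|\Sigma|$ [N, Theorem 4.3]. But $V(\Sigma)\cap|\Sigma|=\{0\}$, and Theorem B requires $\sigma\ne0$.

**Example 7.3: a Gorenstein ring with no CM component.** The numerical semigroups $H_+=\langle2,7\rangle$ and $H_-=\langle3,4\rangle$ are both symmetric with Frobenius number $5$. On the fan formed by the two quadrants with nonnegative first coordinate, take
$$|\mathcal M|=(H_+\times\mathbb Z_{>0})\cup((H_+\cap H_-)\times\{0\})\cup(H_-\times\mathbb Z_{<0}).$$
Put $t=x^{(1,0)}$ and $y_\pm=x^{(0,\pm1)}$. There is an exact sequence of finite $K[t^4,y_++y_-]$-modules
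$$0\to R\to K[H_+][y_+]\oplus K[H_-][y_-]\to K[H_+]+K[H_-]\to0,$$
where the last sum is taken in $K[t]$. The middle term has depth $2$ and the last has depth $1$, so $R$ is CM.

The localized monoids are $\mathbb Z\times(\pm\mathbb N)$ at the interior ray and $H_\pm\times\mathbb Z$ at the boundary rays. By Theorem A, $R$ is Gorenstein with $\sigma=(-5,0)$.

The two components of $R$ are obtained from $K[H_+][y_+]$ and $K[H_-][y_-]$ by omitting the single monomials $t^2$ and $t^3$, respectively. Both therefore have dimension $2$ and depth $1$.
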